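\documentclass[12pt]{amsart}
\allowdisplaybreaks[4]
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left(#1\right)}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\step}[1]{\par\smallskip\noindent{\it\underline{#1}}.}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{sat}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newtheorem*{lemA}{Lemma A}
\numberwithin{equation}{section}

\begin{document}

\title[Ultimate recovery without double sums]{The Gaussian ultimate recovery time without double sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
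\maketitle

\noindent{\bf Abstract:} D\c{e}bicki and Liu found the limit law, as $u\to\infty$, of the time between the first and the last passage of $X(t)-ct$ above $u$, given that a passage occurs. Here $X$ is a Gaussian process with stationary increments and the horizon is finite or infinite. We give a short proof of their results for both horizons, based on a decomposition at the first passage and one regression identity. It uses no double sums and no known ruin asymptotics. It also expresses the Pickands-type constant in the limit as a single expectation.

\section{Introduction}

Let $X$ be a centered Gaussian process with continuous paths, stationary increments and $X(0)=0$. For a level $u>0$ and a horizon $T\in(0,\infty]$ put
$$\tau_T(u)=\inf\{t\le T: X(t)-ct>u\},\qquad \mathcal{T}_T(u)=\sup\{t\le T: X(t)-ct>u\},$$
where $t\ge0$, $c>0$ and $\inf\emptyset=\infty$. If $X$ represents the claims of an insurer with capital $u$ and premium rate $c$, these are the first and the last ruin time. The {\it time of ultimate recovery} $\mathcal{R}_T(u)$ is their difference $\mathcal{T}_T(u)-\tau_T(u)$, taken under the condition $\tau_T(u)<\infty$.

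For $T=\infty$ the two ruin times, suitably normalized, converge jointly to one and the same normal variable \cite{HZ,DHLg}, so their difference lives on a finer scale. D\c{e}bicki and Liu \cite{DL} identified that scale and the limit law, for both $T=\infty$ and $T<\infty$. They write the conditional probability as a ratio and take the asymptotics of the denominator from \cite{Dieker,DHLg}. For the numerator they use the uniform double-sum method of \cite{DHL}. It combines Bonferroni inequalities over long blocks, a uniform Pickands lemma, and a bound for simultaneous exceedances in two blocks. Later work on related functionals \cite{DLM,INS} also relies on double sums, and we know of no other proof of the results of \cite{DL}.

In this contribution we split the event of interest according to the block that contains the first ruin. The pieces are disjoint, so their probabilities add up exactly. Each piece is computed by conditioning on the value of $X$ at one point. The conditioned process has a negative drift, and a single moment estimate shows that it has no remote exceedances. Dominated convergence then gives the numerator and the denominator together. Apart from standard facts on regular variation and weak convergence, we use only the Borell--TIS inequality and Dudley's entropy bound.

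Several ingredients are borrowed. Conditioning on one value goes back to Pickands \cite{Pickands}; see also \cite{Berman,Pit}. For stationary processes, Albin \cite{Albin} and Albin and Choi \cite{AC} obtain the tail of the supremum from such conditional limits and a discrete approximation. Anchoring a cluster at its first exceedance is standard for regularly varying time series \cite{BS,PS}. The shift invariance used in the Appendix is that of Brown--Resnick processes \cite{KSH}, which was applied to Pickands constants in \cite{DY,DEH}. What we add is a way to run the first-exceedance argument directly in continuous time for the non-stationary process $X(t)-ct$.

Organization of the paper: Section 2 states the results and Section 3 proves them. The Appendix identifies the limiting constant.

\section{Main results}

Write $\sigma^2(t)=\Var X(t)$, and let $B_H$ be the fractional Brownian motion with $\Var B_H(t)=|t|^{2H}$, $H\in(0,1]$. For a continuous centered Gaussian process $\eta$ with stationary increments and $\eta(0)=0$, set
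$$v(s)=\Var\eta(s),\qquad W(s)=\sqrt2\,\eta(s)-v(s).$$
We extend $\eta$ to $\R$ so that its increments remain stationary. Following \cite{DL}, for $x\ge0$ let
$$\Gamma(x,S;f)=\sup_{t\in[0,S]}\min\Big(f(t),\sup_{s\in[t+x,2S]}f(s)\Big),\qquad
\HH^\Gamma_\eta(x)=\lim_{S\to\infty}\frac1S\,\E{e^{\Gamma(x,S;W)}}.$$
The existence of this limit is part of the assertions below.

\subsection{Infinite-time horizon}
The assumptions are as follows.

\smallskip\noindent
{\bf AI}: $\sigma^2$ is regularly varying at $\infty$ with index $2\alpha_\infty\in(0,2)$. It is twice continuously differentiable on $(0,\infty)$, and both derivatives are ultimately monotone.\\
{\bf AII}: $\sigma^2$ is regularly varying at $0$ with index $2\alpha_0\in(0,2]$.

\smallskip
Suppose also that $\varphi=\lim_{u\to\infty}\sigma^2(u)/u\in[0,\infty]$ exists. Put $t^*=\frac{\alpha_\infty}{c(1-\alpha_\infty)}$, and let $\Delta(u)>0$ be obtained by asymptotic inversion of $\sigma$ from
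\begin{equation}\label{Delta}
\sigma(\Delta(u))\sim\frac{\sqrt2\,\sigma^2(ut^*)}{u(1+ct^*)},\qquad u\to\infty.
\end{equation}
Then $\Delta(u)\to0$ if $\varphi=0$, and $\Delta(u)\to\infty$ if $\varphi=\infty$. If $\varphi\in(0,\infty)$, the right side tends to $\varphi/(\sqrt2c)$, and inversion means that $\Delta(u)\to\delta$, where $\sigma(\delta)=\varphi/(\sqrt2c)$. When $\sigma$ is not monotone, any root $\delta$ may be used.

\begin{theo}\label{T1}
Under {\bf AI--AII}, for every $x\ge0$,
$$\lim_{u\to\infty}\pk{\frac{\mathcal{R}_\infty(u)}{\Delta(u)}>x}=\frac{\HH^\Gamma_\eta(x)}{\HH^\Gamma_\eta(0)}\in(0,1],
\qquad
\eta(t)=\begin{cases}B_{\alpha_0}(t),&\varphi=0,\\ X(\delta t)/\sigma(\delta),&\varphi\in(0,\infty),\\ B_{\alpha_\infty}(t),&\varphi=\infty.\end{cases}$$
\end{theo}

\begin{remark}\rm
In the arXiv version of \cite{DL} the middle line reads $X(\varphi t)/\sigma(\varphi)$. We take this for a misprint, for two reasons. The rescaled correlation in the proof given there converges to $\sigma^2(\delta|s-t|)/\sigma^2(\delta)$, which corresponds to our $\eta$. Also, multiplying $X$, $c$ and $u$ by a constant $\lambda>0$ changes neither $\mathcal{R}_\infty$ nor $\delta$, but it multiplies $\varphi$ by $\lambda^2$. The two versions agree if $\delta=\varphi$ or if $X$ is a Brownian motion.
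\end{remark}

\subsection{Finite-time horizon}
For $T<\infty$ we allow any $c\in\R$ and assume the following.

\smallskip\noindent
{\bf BI}: $\sigma^2$ has a positive derivative on $(0,T]$.\\
{\bf BII}: $\sigma^2$ is regularly varying at $0$ with index $2\alpha_0\in(0,2]$.

\smallskip
The scales $\Delta_1(u)$ and $\Delta_2(u)$ are given by
$$\sigma(\Delta_1(u))\sim\frac{\sqrt2\,\sigma^2(T)}{u+cT},\qquad \Delta_2(u)=\left(\frac{\sigma(T)}{u+cT}\right)^2.$$
For $d>0$ let $W_d(s)=\sqrt2B_{1/2}(s)-(1+d)s$, $s\ge0$, and
\begin{align*}
\mathcal{P}^d_{B_{1/2}}(x)={}&\int_0^\infty e^w\,\pk{\sup_{t\ge x}\min\Big(\sup_{s\in[0,t-x]}W_d(s),W_d(t)\Big)>w}dw\\
&+\int_{-\infty}^0e^w\,\pk{\sup_{t\ge x}W_d(t)>w}dw.
\end{align*}

\begin{theo}\label{T2}
Assume {\bf BI--BII} and let $x\ge0$.\\
i) If $t=o(\sigma^2(t))$ as $t\to0$, then
$$\lim_{u\to\infty}\pk{\frac{\mathcal{R}_T(u)}{\Delta_1(u)}>x}=\frac{\HH^\Gamma_{B_{\alpha_0}}(x)}{\HH^\Gamma_{B_{\alpha_0}}(0)}\in(0,1].$$
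ii) If $\sigma^2(t)\sim at$ as $t\to0$, with $a>0$, and $d=2\sigma(T)\dot\sigma(T)/a$, then
$$\lim_{u\to\infty}\pk{\frac{\mathcal{R}_T(u)}{\Delta_1(u)}>x}=\frac{\mathcal{P}^d_{B_{1/2}}(x)}{\mathcal{P}^d_{B_{1/2}}(0)}\in(0,1].$$
iii) If $\sigma^2(t)=o(t)$ as $t\to0$, then
$$\lim_{u\to\infty}\pk{\frac{\mathcal{R}_T(u)}{\Delta_2(u)}>x}=e^{-x\dot\sigma(T)/\sigma(T)}.$$
\end{theo}

\section{Proofs}

Throughout, $u$ is large, $\Delta$ is the scale of the case at hand, and $Y(t)=X(t)-ct-u$. The letter $\Q$ denotes positive constants that do not depend on $u$ and may change at each occurrence.

Fix $x\ge0$. For a continuous function $f$ on an interval and $a\in(-\infty,\infty]$, define
$$G_a(f)=\sup\{\min(f(s),f(s')):\ s<a,\ s'\ge s+x\},\qquad G=G_\infty,$$
where $s,s'$ range over the domain of $f$ and $\sup\emptyset=-\infty$. This functional increases with $a$, is $1$-Lipschitz in the uniform norm, and satisfies $G_a(f+y)=G_a(f)+y$ for constants $y$. The set $\{t:Y(t)>0\}$ is relatively open and does not contain $0$. Hence
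\begin{equation}\label{ratio}
\pk{\mathcal{R}_T(u)>x\Delta}=\frac{\pi_x(u)}{\pi_0(u)},\qquad\text{where }\ \pi_x(u)=\pk{G(Y(\Delta\,\cdot))>0}.
\end{equation}

We use two standard facts about continuous centered Gaussian processes $Z$; see \cite[Chapters 1--2]{AT}.

\smallskip\noindent
{\bf G1} (Borell--TIS inequality): If $Z$ is a.s.\ bounded, $\Var Z\le w^2$ and $r>\E{\sup Z}$, then $\pk{\sup Z>r}\le\exp(-(r-\E{\sup Z})^2/(2w^2))$.\\
{\bf G2}: Fix $L,K,\gamma>0$. Consider all $Z$ on an interval of length at most $L$ that vanish at some fixed time and satisfy $\Var(Z(s)-Z(s'))\le K|s-s'|^{2\gamma}$ for $|s-s'|\le1$. By Dudley's bound and {\bf G1}, $\E{e^{4\sup|Z|}}$ is bounded over this family. By Kolmogorov's criterion, on a given compact interval the family is tight.

\smallskip
The function $\sigma$ is continuous and subadditive. It is positive for $t>0$: this is clear under {\bf BI}, and under {\bf AI} a zero $h>0$ would give $\sigma(jh)=0$ for all integers $j\ge1$. Fix $\gamma\in(0,\alpha_0)$, with $\gamma<\alpha_\infty$ if $T=\infty$. Potter's bounds \cite[Theorem 1.5.6]{BGT} near $0$ and near $\infty$, and compactness in between, give
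\begin{equation}\label{potter}
\sigma(h)\le\Q\,(h/h')^\gamma\sigma(h'),\qquad 0\le h\le h'\le T,\quad 0<h'<\infty.
\end{equation}

\subsection{Conditioning and the first passage}
Put
$$m(t)=\frac{u+ct}{\sigma(t)},\qquad\theta(t)=\frac{u+ct}{\sigma^2(t)},\qquad p(t)=\frac{e^{-m^2(t)/2}}{\sqrt{2\pi}\,m(t)}.$$
In each case we shall choose a most likely ruin time $t_u$ and a length $\ell=\ell(u)$ with $\Delta=O(\ell)$ and $\ell=o(t_u)$. A {\it window} is an interval
$$J=[t_u-n\Delta,\ t_u+n\Delta]\cap[0,T],$$
where $n=n(u)$ is an integer, $n\Delta=o(t_u)$ and $n\Delta/\ell\to\infty$. For $t\in J$ we write $z=(t-t_u)/\ell$. Let $q(z)=z^2$ if $T=\infty$, and $q(z)=|z|$ if $T<\infty$. Sections \ref{inf} and \ref{fin} verify the following deterministic conditions. The last two hold uniformly in $t\in J$, for every window.

\smallskip\noindent
{\bf C1}: $m(t_u)\to\infty$, and $\liminf_{u\to\infty}\inf_{|t-t_u|>\varepsilon t_u}m(t)/m(t_u)>1$ for each $\varepsilon>0$.\\
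{\bf C2}: $m(t)\sim m(t_u)$ and $m^2(t)-m^2(t_u)=(2+o(1))q(z)$.\\
{\bf C3}: $\Delta/\sigma(t)\to0$, and $\theta^2(t)\sigma^2(\Delta|s|)\to2v(s)$ locally uniformly in $s$, where $v$ is the variance function of some process $\eta$ as in Section 2, possibly $\eta\equiv0$.

\begin{lem}\label{loc}
Under {\bf C1} there is a window $J$ with $\pk{\sup_{t\notin J}Y(t)>0}=o(p(t_u))$.
\end{lem}

\noindent{\bf Proof}. First, $\E{\sup_t|X(t)|/(u+ct)}\to0$. This is clear if $T<\infty$. If $T=\infty$, then {\bf G2} bounds the $L^r$-norm of $\sup_{[j,j+1]}|X|$ by $\Q(1+\sigma(j))\le\Q(1+j)^{(1+\alpha_\infty)/2}$. It remains to note that, for $r>2/(1-\alpha_\infty)$,
$$\sum_{j\ge0}\left(\frac{(1+j)^{(1+\alpha_\infty)/2}}{u+cj}\right)^r\to0.$$
The process $X(t)/(u+ct)$ has variance $m^{-2}(t)$. So {\bf G1} and {\bf C1} give, for each $\varepsilon>0$ and some $\varepsilon'>0$,
$$\pk{\sup_{|t-t_u|>\varepsilon t_u}Y(t)>0}\le e^{-(1+\varepsilon')m^2(t_u)/2}=o(p(t_u)).$$
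The left side is still $o(p(t_u))$ if $\varepsilon=\varepsilon_u\to0$ slowly enough. Take $n=\lceil(\varepsilon_ut_u+\sqrt{\ell t_u})/\Delta\rceil$. \QED

From now on $J$ is this window. Fix $t=t_u+k\Delta\in J$ with integer $k$, and abbreviate $m=m(t)$, $\theta=\theta(t)$. For $s$ in the interval $I=(J-t)/\Delta$ let
\begin{align*}
\rho(s)&=\frac{\Cov(X(t+\Delta s),X(t))}{\sigma^2(t)},&Z(s)&=\theta\big(X(t+\Delta s)-\rho(s)X(t)\big),\\
D(s)&=\theta\,\sigma(\Delta|s|),&b(s)&=\tfrac12\theta^2\big(\sigma^2(t+\Delta s)-\sigma^2(t)\big)-c\theta\Delta s.
\end{align*}
The process $Z$ is independent of $X(t)$, and $Z(0)=0$. Stationarity of the increments gives
\begin{align}
m^2(\rho(s)-1)&=b(s)-\tfrac12D^2(s)+c\theta\Delta s,\label{rho}\\
\Var(Z(s)-Z(s'))&=D^2(s-s')-m^2(\rho(s)-\rho(s'))^2.\label{var}
\end{align}
Since $\theta X(t)=\theta Y(t)+m^2$, it follows from \eqref{rho} that
$$\theta Y(t+\Delta s)=f_{\theta Y(t)}(s),\qquad\text{where }\ f_y=y\rho+Z-\tfrac12D^2+b.$$
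The variable $\theta Y(t)$ is normal with mean $-m^2$ and variance $m^2$. Thus, for every Borel set $B\subset C(I)$,
\begin{equation}\label{cond}
\pk{\theta Y(t+\Delta\,\cdot)\in B}=p(t)\int_\R e^{-y-y^2/(2m^2)}\,\pk{f_y\in B}dy.
\end{equation}
Below, suprema in $s$ are always restricted to $I$.

\begin{lem}\label{local}
Assume {\bf C1--C3} and fix $L\ge1$.\\
a) Uniformly in $t$ and $y\in\R$,
$$e^{-y}\,\pk{\sup_{|s|\le L}f_y(s)>0}\le\Q\,e^{-|y|}\exp\Big(4\sup_{|s|\le L}b(s)\Big).$$
b) Let $t$ depend on $u$, and let $E\ni0$ be a fixed compact interval contained in $I$ for large $u$. If $b\to b_\infty$ uniformly on $E$, then $f_y$ converges weakly to $y+W+b_\infty$ in $C(E)$.
\end{lem}

\noindent{\bf Proof}. By the Cauchy--Schwarz inequality and \eqref{potter},
$$|\rho(s)-1|\le\frac{\sigma(\Delta|s|)}{\sigma(t)}\le\Q\,(|J|/t)^\gamma\to0\qquad\text{uniformly on }I.$$
Also $D(1)$ is bounded, so \eqref{var} and \eqref{potter} show that {\bf G2} applies to $Z$.

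a) For $y\ge0$ there is nothing to prove, because $b(0)=0$. For $y<0$ we have $f_y\le y/2+Z+b$. Markov's inequality for $e^{4\sup Z}$ then bounds the probability by $\Q\,e^{2y+4\sup b}$.

b) By \eqref{rho} and {\bf C3}, $m(\rho(s)-1)=(b(s)-D^2(s)/2)/m+c\Delta s/\sigma(t)\to0$. Hence \eqref{var} tends to $2v(s-s')$. By tightness, $Z$ converges weakly to $\sqrt2\eta$. Finally, $D^2/2\to v$ and $\rho\to1$ uniformly on $E$. \QED

The next proposition covers Theorem \ref{T1} and case i) of Theorem \ref{T2}.

\begin{sat}\label{main}
Assume {\bf C1--C3} with $v(1)=1$, and let $\Delta=o(\ell)$. Suppose that, uniformly in $t\in J$ and $s\in I$,
\begin{equation}\label{drift}
|b(s)|\le o(1)\,(1+|z|)\,(1+D^2(s)).
\end{equation}
Then
\begin{equation}\label{const}
\HH^\Gamma_\eta(x)=\E{e^{G_1(W)}-e^{G_0(W)}}\in(0,\infty),
\end{equation}
and
$$\pi_x(u)\sim\kappa\,\HH^\Gamma_\eta(x)\,\frac{\ell}{\Delta}\,p(t_u),$$
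where $\kappa=\sqrt\pi$ if $T=\infty$ and $\kappa=1$ if $T<\infty$.
\end{sat}

For $x=0$, difference formulas like \eqref{const} are known for extremal indices; see \cite{BS,DH}.

\smallskip
\noindent{\bf Proof}.
\step{Decomposition}
The sets
$$B_k=\{f:G_k(f)\le0<G_{k+1}(f)\},\qquad k\in\mathbb{Z},$$
are disjoint. A path lies in $B_k$ if its first passage above $0$ is in $[k,k+1)$ and its last passage is more than $x$ later. For $t=t_u+k\Delta$ with $[t,t+\Delta]\subset J$, let
$$P_k=\pk{\theta Y(t+\Delta\,\cdot)|_I\in B_0}.$$
Put $P_k=0$ for all other $k$. These events partition the event that $Y$ is positive at two points of $J$ at distance at least $x\Delta$. By Lemma \ref{loc},
\begin{equation}\label{sum}
\pi_x(u)=\sum_kP_k+o(p(t_u)).
\end{equation}
Every $f\in B_0$ has $\sup_{[0,1]}f>0$. So \eqref{cond}, Lemma \ref{local} a), \eqref{drift} and {\bf C2} give
\begin{equation}\label{dom}
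P_k\le\Q\,p(t)\,e^{o(1)|z|}\le\Q\,p(t_u)\,e^{-|z|/2},\qquad z=k\Delta/\ell.
\end{equation}

\step{No remote exceedances}
Fix $w\in\R$, with $w<0$ if $T<\infty$, and take $k=\lfloor w\ell/\Delta\rfloor$. Then $z\to w$, and $I$ eventually contains every compact set.

Let $j\ge1$ be an integer with $[j,j+1]\subset I$. Since $D(1)\to\sqrt2$, \eqref{potter} gives $D(j)\ge j^\gamma/\Q$, and $D(s)\ge D(j)/\Q$ on $[j,j+1]$. By \eqref{var}, $\Var Z(j)\le D^2(j)$, and {\bf G2} applies to $Z-Z(j)$ on $[j,j+1]$. Therefore, with $r=2/\gamma$,
$$\E{\sup_{s\in[j,j+1]}\frac{|Z(s)|^r}{D^{2r}(s)}}\le\Q\left(\frac{1+D(j)}{D^2(j)}\right)^r\le\frac{\Q}{j^2}.$$
The same holds on $[-j-1,-j]$. Summing over $j\ge L$ and using Markov's inequality, we get for integers $L\ge1$
\begin{equation}\label{tail}
\pk{\sup_{|s|\ge L}\frac{|Z(s)|}{D^2(s)}>\frac18}\le\frac{\Q}{L}.
\end{equation}
By \eqref{drift}, $f_y\le2|y|+1+Z-D^2/4$ on $I$ for large $u$. As $D(s)\ge|s|^\gamma/\Q$ for $|s|\ge1$, we conclude that for fixed $y$ and all large $L$,
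\begin{equation}\label{remote}
\limsup_{u\to\infty}\pk{\sup_{|s|\ge L}f_y(s)>0}\le\frac{\Q}{L}.
\end{equation}
The bounds on $D$ pass to its limit $\sqrt{2v}$, so \eqref{tail} also holds for $\sqrt2\eta$ and $\sqrt{2v}$ in place of $Z$ and $D$. Hence $W(s)\to-\infty$ a.s.\ as $|s|\to\infty$, and Lemma A in the Appendix yields \eqref{const}.

\step{Passage to the limit}
By \eqref{drift} and Lemma \ref{local} b), $f_y$ converges weakly to $y+W$ on each $[-L,L]$. Let $a\in\{0,1\}$. Exclude the countably many $y$ for which $-y$ is an atom of $G_a(W|_{[-L,L]})$ for some integer $L>x+1$. For the remaining $y$,
$$\pk{G_a(f_y|_{[-L,L]})>0}\to\pk{y+G_a(W|_{[-L,L]})>0}.$$
Letting $L\to\infty$ removes the restriction to $[-L,L]$, by \eqref{remote} on the left and by monotonicity on the right. Subtracting the case $a=0$ from the case $a=1$, we obtain $\pk{f_y\in B_0}\to\pk{y+W\in B_0}$. Lemma \ref{local} a) permits dominated convergence in \eqref{cond}, so
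$$\frac{P_k}{p(t)}\to\int_\R e^{-y}\,\pk{-G_1(W)<y\le-G_0(W)}dy=\HH^\Gamma_\eta(x).$$
Moreover $p(t)/p(t_u)\to e^{-q(w)}$ by {\bf C2}. Dominated convergence, now justified by \eqref{dom}, gives
$$\frac{\Delta}{\ell}\sum_k\frac{P_k}{p(t_u)}=\int_\R\frac{P_{\lfloor w\ell/\Delta\rfloor}}{p(t_u)}\,dw\to\HH^\Gamma_\eta(x)\int e^{-q(w)}dw=\kappa\,\HH^\Gamma_\eta(x).$$
The last integral is over $\R$ if $T=\infty$, and over $(-\infty,0)$ if $T<\infty$. In view of \eqref{sum} and $\ell/\Delta\to\infty$, this completes the proof. \QED

\subsection{Infinite-time horizon}\label{inf}
\mbox{}\par\noindent
{\bf Proof of Theorem \ref{T1}}. By \eqref{ratio} it suffices to check the hypotheses of Proposition \ref{main}. Write $\alpha=\alpha_\infty$.

\step{Conditions {\bf C1} and {\bf C2}}
We have $\sigma^2(ur)/\sigma^2(u)\to r^{2\alpha}$ locally uniformly in $r>0$. If convex or concave functions converge to a smooth function, their derivatives converge locally uniformly. By {\bf AI} this applies twice, so the convergence holds together with two derivatives. The same is then true of
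$$g_u(r):=\frac{\sigma(u)}{u}\,m(ur)=(1+cr)\frac{\sigma(u)}{\sigma(ur)}\to g(r):=(1+cr)r^{-\alpha}.$$
The function $g$ has a unique minimum at $t^*$, and $g''(t^*)=\alpha(t^*)^{-\alpha-2}>0$. By \eqref{potter} for $r\le1$ and Potter's bound for $r\ge1$,
$$g_u(r)\ge\max\big(r^{-\gamma},r^{(1-\alpha)/2}\big)/\Q.$$
Hence $m$ has a minimizer $t_u\sim ut^*$, and {\bf C1} holds because $\sigma(u)=o(u)$. Put
$$\ell=\sigma(u)\sqrt{\frac{2}{g(t^*)g''(t^*)}}=o(t_u).$$
Uniformly for $t=t_u+o(u)$ we have $m(t)\sim m(t_u)$ and $(m^2)''(t)=(4+o(1))\ell^{-2}$. As $(m^2)'(t_u)=0$, this gives {\bf C2} and $(m^2)'(t)=O(|z|/\ell)$.

\step{Condition {\bf C3}}
Uniformly for $t=t_u+o(u)$,
$$\theta=\theta(t)\sim\frac{u(1+ct^*)}{\sigma^2(ut^*)},$$
which is of order $u/\sigma^2(u)$. By \eqref{Delta}, $\theta\sigma(\Delta)\to\sqrt2$. Also $\sigma^2(\Delta|s|)/\sigma^2(\Delta)\to v(s)$ locally uniformly, with $\eta$ as in the theorem. This follows from regular variation if $\Delta\to0$ or $\Delta\to\infty$, and from continuity if $\Delta\to\delta$.

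Next let $0<h\le\varepsilon u$ and $j=\lceil\varepsilon u/h\rceil$, so that $jh\in[\varepsilon u,2\varepsilon u]$. Subadditivity and regular variation give
$$\frac{h}{\sigma(h)}\le\frac{jh}{\sigma(jh)}\le(1+o(1))(2\varepsilon)^{1-\alpha}\frac{u}{\sigma(u)}.$$
Since $\varepsilon$ is arbitrary and $\ell$ is a constant multiple of $\sigma(u)$,
\begin{equation}\label{key}
h/\ell\le o(1)\,\theta\sigma(h)\qquad\text{uniformly for }0\le h=o(u).
\end{equation}
By \eqref{Delta}, $\sigma(\Delta)=o(\sigma(u))$, and so $\Delta=o(u)$ by \eqref{potter}. Taking $h=\Delta$ in \eqref{key}, we get $\Delta=o(\ell)$. In particular $\Delta/\sigma(t)\to0$, and {\bf C3} holds.

\step{The drift}
Regard $b$ as a function of $h=\Delta s$. It vanishes at $h=0$, where its derivative equals $-\frac12(m^2)'(t)=O(|z|/\ell)$. Its second derivative is
$$\tfrac12\theta^2(\sigma^2)''(t+h)=O\big(\theta^2\sigma^2(u)/u^2\big)=O(\ell^{-2}).$$
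By Taylor's formula and \eqref{key},
$$|b(s)|\le\Q\left(|z|\frac{|h|}{\ell}+\frac{h^2}{\ell^2}\right)\le o(1)\big(|z|D(s)+D^2(s)\big).$$
This implies \eqref{drift} and completes the proof. \QED

\subsection{Finite-time horizon}\label{fin}
\mbox{}\par\noindent
{\bf Proof of Theorem \ref{T2}}. Take $t_u=T$ and $\ell=1/(\theta^2(T)\sigma(T)\dot\sigma(T))$, which is of order $u^{-2}$. Condition {\bf C1} holds because $\sigma$ is strictly increasing and $(u+ct)/(u+cT)\to1$ uniformly. Uniformly on a window we have $\theta(t)\sim\theta(T)$ and
$$\sigma^2(t)=\sigma^2(T)-\big(2\sigma(T)\dot\sigma(T)+o(1)\big)(T-t).$$
Inserting this expansion into $m^2$ gives {\bf C2}. Inserting it into $b$, and using $c\theta=o(\theta^2)$, gives
\begin{equation}\label{bfin}
b(s)=\frac{\Delta s}{\ell}+o(1)\left(\frac{\Delta|s|}{\ell}+|z|\right).
\end{equation}
In cases i) and ii), $\theta\sigma(\Delta_1)\to\sqrt2$, so {\bf C3} holds with $\eta=B_{\alpha_0}$. In case ii) we have $\alpha_0=1/2$. In case iii), $\theta^2\sigma^2(\Delta_2|s|)=o(\theta^2\Delta_2)=o(1)$, so {\bf C3} holds with $\eta\equiv0$.

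\step{Case i)}
Here $h/\ell\le\Q\,\theta^2h\le o(1)\,\theta^2\sigma^2(h)$ uniformly for $0\le h=o(1)$. This gives $\Delta=o(\ell)$ and, with \eqref{bfin}, also \eqref{drift}. The claim follows from Proposition \ref{main} and \eqref{ratio}.

\step{Cases ii) and iii)}
Now $\Delta/\ell\to d>0$. In case ii) this is the $d$ of the theorem, since $a\theta^2\Delta_1\to2$. In case iii), $d=\dot\sigma(T)/\sigma(T)$.

At $t=T-k\Delta\in J$, \eqref{bfin} gives $\sup_{|s|\le1}b(s)\le\Q+o(1)k$. So \eqref{cond}, Lemma \ref{local} a) and {\bf C2} yield
$$\pk{\sup_{[t,t+\Delta]}Y>0}\le\Q\,p(T)\,e^{-dk/2},\qquad k\ge1.$$
Fix an integer $L>x$. Summing over $k>L$ and using Lemma \ref{loc}, we see that ruin before $T-L\Delta$ has probability at most $(\Q e^{-dL/2}+o(1))p(T)$, with $\Q$ independent of $L$.

For the interval $[T-L\Delta,T]$ we use \eqref{cond} at $t=T$. By \eqref{bfin}, $b(s)\to ds$ uniformly on $[-L,0]$. By Lemma \ref{local} b), $f_y(-\,\cdot)$ converges weakly on $[0,L]$ to $y+V$, where $V(s)=W(s)-ds$ for $s\ge0$. The functional $G$ is invariant under time reversal. Dominated convergence, justified by Lemma \ref{local} a), gives
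$$\frac{\pk{G(Y(T+\Delta\,\cdot)|_{[-L,0]})>0}}{p(T)}\to\int_\R e^{-y}\,\pk{y+G(V|_{[0,L]})>0}dy=\E{e^{G(V|_{[0,L]})}}<\infty.$$
Thus all limit points of $\pi_x(u)/p(T)$ lie within $\Q e^{-dL/2}$ of the right side. Letting $L\to\infty$, by monotone convergence,
$$\frac{\pi_x(u)}{p(T)}\to\E{e^{G(V)}}=\int_\R e^w\,\pk{G(V)>w}dw\in(0,\infty).$$
In case ii), $V=W_d$. For $w<0$ we have $V(0)>w$, so $G(V)>w$ if and only if $\sup_{t\ge x}V(t)>w$. The integral therefore equals $\mathcal{P}^d_{B_{1/2}}(x)$. In case iii), $V(s)=-ds$ and $G(V)=-dx$, so the integral equals $e^{-dx}$. Both claims now follow from \eqref{ratio}. \QED

\section*{Appendix}

Here we identify the constant in Proposition \ref{main}. We keep the notation $\eta$, $v$, $W$, $G_a$ and $B_k$, with paths defined on $\R$.

\begin{lemA}
If $W(s)\to-\infty$ a.s.\ as $|s|\to\infty$, then the limit $\HH^\Gamma_\eta(x)$ exists and \eqref{const} holds.
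\end{lemA}

\noindent{\bf Proof}. Define a measure on $C(\R)$ by
$$\nu(B)=\int_\R e^{-y}\,\pk{y+W\in B}dy.$$
Then $\nu(B_0)=\E{e^{G_1(W)}-e^{G_0(W)}}$ and $\nu(\Gamma(x,S;f)>0)=\E{e^{\Gamma(x,S;W)}}$.

The measure $\nu$ is shift invariant, as in \cite{KSH,DY}. Indeed, weighting $\mathbb{P}$ by $e^{W(a)}$ leaves the covariance of $W(a+\cdot)-W(a)$ unchanged and turns its mean into
$$v(a)-v(a+s)+2\Cov\big(\eta(a+s)-\eta(a),\eta(a)\big)=-v(s).$$
So under the weighted measure this process has the law of $W$. The substitution $y'=y+W(a)$ now gives $\nu(f(a+\cdot)\in B)=\nu(B)$. In particular $\nu(B_k)=\nu(B_0)$ for all $k$.

The open set $K=\{s:f(s)>0\}$ is bounded for $\nu$-almost every $f$. By {\bf G1},
$$\nu(B_0)\le\nu(K\cap[0,1]\ne\emptyset)=\E{e^{\sup_{[0,1]}W}}<\infty.$$
The set $\{f(0)>0,\ f(x)>0\}$ has measure $\E{e^{\min(0,W(x))}}>0$, and it is covered by the $B_k$ up to a null set. Hence $\nu(B_0)>0$.

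Let $S>x$ be an integer, and compare the sets $\{\Gamma(x,S;f)>0\}$ and $B_0\cup\dots\cup B_{S-1}$. Both require $K$ to meet $[0,S]$, and they coincide on $\{K\subset[0,2S]\}$. By shift invariance,
\begin{align*}
\left|\E{e^{\Gamma(x,S;W)}}-S\nu(B_0)\right|&\le\sum_{k=0}^{S-1}\nu\big(K\cap[k,k+1]\ne\emptyset,\ K\not\subset[0,2S]\big)\\
&\le\sum_{k=0}^{S-1}\nu\big(K\cap[0,1]\ne\emptyset,\ K\not\subset[-k,k]\big).
\end{align*}
The terms of the last sum do not depend on $S$ and decrease to $0$, so the sum is $o(S)$. Since $\Gamma(x,S;f)$ increases with $S$, the limit over real $S$ exists and equals $\nu(B_0)$. \QED

\begin{thebibliography}{99}

\bibitem{AT} R.J. Adler and J.E. Taylor. {\it Random Fields and Geometry}. Springer, 2007.

\bibitem{Albin} J.M.P. Albin. On extremal theory for stationary processes. {\it Ann. Probab.} 18 (1990), 92--128.

\bibitem{AC} J.M.P. Albin and H. Choi. A new proof of an old result by Pickands. {\it Electron. Commun. Probab.} 15 (2010), 339--345.

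\bibitem{BS} B. Basrak and J. Segers. Regularly varying multivariate time series. {\it Stochastic Process. Appl.} 119 (2009), 1055--1080.

\bibitem{Berman} S.M. Berman. Sojourns and extremes of stationary processes. {\it Ann. Probab.} 10 (1982), 1--46.

\bibitem{BGT} N.H. Bingham, C.M. Goldie and J.L. Teugels. {\it Regular Variation}. Cambridge University Press, 1987.

\bibitem{DEH} K. D\c{e}bicki, S. Engelke and E. Hashorva. Generalized Pickands constants and stationary max-stable processes. {\it Extremes} 20 (2017), 493--517.

\bibitem{DH} K. D\c{e}bicki and E. Hashorva. On extremal index of max-stable stationary processes. arXiv:1704.01563.

\bibitem{DHLg} K. D\c{e}bicki, E. Hashorva and P. Liu. Extremes of $\gamma$-reflected Gaussian processes with stationary increments. {\it ESAIM Probab. Stat.} 21 (2017), 495--535.

\bibitem{DHL} K. D\c{e}bicki, E. Hashorva and P. Liu. Uniform tail approximation of homogenous functionals of Gaussian fields. {\it Adv. in Appl. Probab.} 49 (2017), 1037--1066.

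\bibitem{DL} K. D\c{e}bicki and P. Liu. The time of ultimate recovery in Gaussian risk model. {\it Extremes} 22 (2019), 499--521; arXiv:1801.02469.

\bibitem{DLM} K. D\c{e}bicki, P. Liu and Z. Michna. Sojourn times of Gaussian processes with trend. arXiv:1810.10145.

\bibitem{Dieker} A.B. Dieker. Extremes of Gaussian processes over an infinite horizon. {\it Stochastic Process. Appl.} 115 (2005), 207--248.

\bibitem{DY} A.B. Dieker and B. Yakir. On asymptotic constants in the theory of extremes for Gaussian processes. {\it Bernoulli} 20 (2014), 1600--1619.

\bibitem{HZ} J. H\"usler and Y. Zhang. On first and last ruin times of Gaussian processes. {\it Statist. Probab. Lett.} 78 (2008), 1230--1235.

\bibitem{INS} P. Ievlev, S. Novikov and T. Shashkov. Asymptotic behavior of path functionals for vector-valued Gaussian processes at high levels. arXiv:2607.16502.

\bibitem{KSH} Z. Kabluchko, M. Schlather and L. de Haan. Stationary max-stable fields associated to negative definite functions. {\it Ann. Probab.} 37 (2009), 2042--2065.

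\bibitem{Pickands} J. Pickands III. Upcrossing probabilities for stationary Gaussian processes. {\it Trans. Amer. Math. Soc.} 145 (1969), 51--73.

\bibitem{Pit} V.I. Piterbarg. {\it Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, 1996.

\bibitem{PS} H. Planini\'c and P. Soulier. The tail process revisited. {\it Extremes} 21 (2018), 551--579.

\end{thebibliography}

\end{document}
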